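# Exponentially many stable exact solitons in media with mixed, high-order dispersion and cubic nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonlinear Schrödinger equation with Kerr nonlinearity and even dispersion up to order $2p$ has exact bright solitons that are finite sums of powers of a hyperbolic secant. The known systematic construction gives about $p/3$ of them and leaves their stability open. We construct such a soliton, with its dispersion relation in closed form, from any set of decay rates that omits finitely many terms of a progression $m,m+2,\dots$ and is closed under sums of three elements. This gives at least $1.465^{p-3}$ solitons of order $2p$, including the earlier family. We prove that all of them are orbitally stable, at every dispersion order.

## 1. Introduction

An optical soliton forms when dispersion compensates the Kerr effect. The classical case is that of quadratic dispersion [1], but solitons governed by quartic [2] and by higher even orders [3] have now been observed. This has created a need for exact pulses at high order, and for knowledge of which of them survive perturbation.

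Karlsson and Höök [4] found a $\mathrm{sech}^2$ pulse for mixed second and fourth order dispersion. Kudryashov [5,6] obtained further pulses by solving algebraic equations order by order, and proved that a bright soliton exists at every order. The closest work to ours is that of Qiang, Alexander and de Sterke [7]. At order $2p$ they constructed one sum of $y$ hyperbolic secant powers for each $y$ with $p\ge 3y-2$, giving $\lfloor (p+2)/3\rfloor$ solitons. They also observed that certain poles are missing from the spectra of these pulses. They left open the significance of the missing poles, the range $p<3y-2$, and stability.

Less is known rigorously about stability. The case $p=1$ is classical [8]. Albert [9] showed that positivity properties of the spectrum control the linearised operator. For single powers of sech he reduced the remaining Vakhitov–Kolokolov condition to the sign of a series, which he evaluated numerically. Natali and Pastor [10] used this to establish stability for $p=2$; see also [11]. We know of no stability proof for a multi-term pulse, nor of one that covers all $p$.

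Here we show that poles can be removed in any pattern that the cubic nonlinearity does not refill. This has three consequences.

- The number of explicit solitons of order $2p$ rises from $\lfloor (p+2)/3\rfloor$ to at least $1.465^{p-3}$. The number of isolated solutions of this type cannot exceed $2.6^p$.
- Solitons with $y$ terms exist whenever $p\ge 2y$.
- All of these solitons, including the systematic family of [7], are orbitally stable.

Individual low-order members may coincide with solutions found by direct algebra in [5,6]. Our contribution is the construction at all orders and the stability theorem.

Section 2 reduces the problem to the division of two polynomials. Section 3 treats two terms and Section 4 any number of terms. Section 5 proves stability, and the Appendix proves the upper bound.

## 2. Generalised nonlinear Schrödinger equation

The pulse envelope $\psi(z,\tau)$ obeys

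$$
i\frac{\partial\psi}{\partial z}+\sum_{r=1}^{p}(-1)^r\frac{\beta_{2r}}{(2r)!}\frac{\partial^{2r}\psi}{\partial\tau^{2r}}+\gamma|\psi|^2\psi=0,\qquad \gamma>0. \tag{1}
$$

Put $D=-i\,d/d\tau$. Suppose that a real function $u$ satisfies

$$
P(D)u=u^3 \tag{2}
$$

for a real even polynomial $P$ of degree $2p$. Then, for any $A,\alpha>0$, the pulse $\psi=Au(\alpha\tau)e^{i\mu z}$ solves Eq. (1) with

$$
\mu-\sum_{r=1}^p\frac{\beta_{2r}}{(2r)!}\,\omega^{2r}=\gamma A^2P(\omega/\alpha). \tag{3}
$$

As in [7], we choose the pulse and determine the dispersion. Pulses that differ only in $A$ and $\alpha$ are counted once.

Write $S=\mathrm{sech}\,\tau$ and fix an integer $m\ge1$. The identity $(D^2+r^2)S^r=r(r+1)S^{r+2}$ gives

$$
S^{m+2n}=\Pi_n(D)S^m,\qquad \Pi_n(\omega)=\prod_{j=0}^{n-1}\frac{\omega^2+(m+2j)^2}{(m+2j)(m+2j+1)}. \tag{4}
$$

For a pulse $u=\sum_{j=0}^kA_jS^{m+2j}$, define $B_j$ by $u^3=\sum_{j=0}^{3k}B_jS^{3m+2j}$. Then

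$$
u=Q(D)S^m,\quad u^3=N(D)S^m,\qquad Q=\sum_{j=0}^k A_j\Pi_j,\quad N=\sum_{j=0}^{3k} B_j\Pi_{m+j}. \tag{5}
$$

For $\tau>0$ and any polynomial $F$, the binomial series gives

$$
F(D)S^m=\sum_{n\ge0}c_n\,F\big(i(m+2n)\big)\,e^{-(m+2n)\tau},\qquad c_n=2^m\binom{-m}{n}\ne0. \tag{6}
$$

In particular $F(D)S^m=0$ only if $F=0$. Hence **$u$ solves Eq. (2) for some $P$ if and only if $Q$ divides $N$, and then $P=N/Q$.** The degree of $P$ is $2p$, where $p=m+2k$ is the highest power in $u$.

## 3. Analytic solution: Two terms

### 3.1. Sech³ + Sech⁵ solutions

Take $m=3$ and $k=1$. The polynomial $N$ is always divisible by $\Pi_3\propto(\omega^2+9)(\omega^2+25)(\omega^2+49)$. The choice $Q\propto\omega^2+25$ gives $4S^3+3S^5$, which is the solution in [7]. The choice $Q\propto\omega^2+49$ works equally well. With $s=\omega^2$ it gives

$$
u=10S^3+3S^5,\qquad P=\frac{(s+9)(s+25)}{5040}\left[1000+(s+81)\left(10+\frac{(s+121)(s+1989)}{80080}\right)\right].
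$$

The method of [7] imposes proportionality between the equations at the lowest powers of $S$. The second pulse shows that this is not necessary.

### 3.2. Sech$^{p-2}$ + Sech$^{p}$ solutions

Let $m=p-2$ and $u=xS^m+S^{m+2}$. Then $Q\propto\omega^2+a^2$, where $a^2=m^2+m(m+1)x$. Also $N=\Pi_mR$, where

$$
R(\omega)=\sum_{j=0}^3\binom3j x^{3-j}\prod_{l=0}^{j-1}r_l(\omega),\qquad r_l(\omega)=\frac{\omega^2+(3m+2l)^2}{(3m+2l)(3m+2l+1)}.
$$

**Proposition 1.** *For $p\ge3$ there are exactly $p-3$ solutions with $x>0$. They are given by $a=m+2,m+4,\dots,3m-2$. There is also at least one solution with $x<0$.*

*Proof.* The condition is $\Pi_m(ia)R(ia)=0$. For $x\neq0$, the first factor vanishes exactly at the listed values. The second is a cubic $C(x)$, since each $r_l(ia)$ is affine in $x$, with slope in $[-1/6,0)$ and value in $(0,1)$ at $x=0$.

If $x>0$ and $a\le3m$, all $r_l(ia)\ge0$, so $C(x)>0$. If $a>3m$, then $x>4$ and $|r_l(ia)|\le x/4$. Hence $C(x)\ge x^3(1-\frac34-\frac3{16}-\frac1{64})>0$.

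Finally, $C(0)>0$ and the leading coefficient of $C$ is at least $1-\frac36-\frac1{216}>0$. So $C$ has a negative root. ∎

For $p=3$, $C$ is proportional to $1343x^3+3736x^2+3600x+1152$, the cubic found in the appendix of [7].

### 3.3. Properties of the solutions

The linear tails $e^{\lambda\tau}$ satisfy $P(i\lambda)=0$. It was observed numerically in [7] that all these $\lambda$ are real for the two-term solitons found there. We can prove this for every solution with $x>0$.

Since $P=(\Pi_m/Q)R$, only $R$ needs attention. Apply Eq. (6) to $u^3=R(D)S^{3m}$ and put $t=-e^{-2\tau}$. This gives the power series identity

$$
(1-t)^{-3m}\left(x-\frac{4t}{(1-t)^2}\right)^3=\sum_{n\ge0}\binom{3m+n-1}{n}R\big(i(3m+2n)\big)\,t^n ,\qquad |t|<1.
$$

The left side has a triple zero in $0<t<1$. By Descartes' rule of signs for power series [12], the coefficients change sign at least three times. Thus $R(i\lambda)$, which is even and of degree six, has three positive roots, and all its roots are real.

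## 4. Analytic solution: Multiple terms

### 4.1. Sech² + Sech⁴ + Sech⁶ solution

Roots of $Q$ need not come from $\Pi_m$. Take $m=2$ and

$$
u=6S^2+3S^4+S^6,\qquad Q=\tfrac1{120}(\omega^2+16)(\omega^2+64).
$$

Here $u^3=216S^6+324S^8+\cdots$. Every term of $N$ contains $\Pi_2$, and hence the factor $\omega^2+16$. Every term after the first two contains $\omega^2+64$. The first two sum to

$$
\Pi_2\left[216+\tfrac{324}{42}(\omega^2+36)\right]=\tfrac{54}{7}\,\Pi_2\,(\omega^2+64).
$$

So $Q$ divides $N$. This soliton has $y=3$ terms and $p=6<3y-2$.

The cancellation has a simple cause. By Eq. (6), the tail of $u$ contains only the decay rates $2,6,10,12,14,\dots$. No three of these add up to $4$ or $8$.

### 4.2. General solution

Call a set $\Lambda\subset\{m,m+2,m+4,\dots\}$ *admissible* if:

1. it contains $m$;
2. it omits only finitely many elements $g_1<\dots<g_k$, called its *gaps*;
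3. $a+b+c\in\Lambda$ whenever $a,b,c\in\Lambda$, with repetitions allowed.

These sets are three-fold analogues of numerical semigroups. Such semigroups also occur, in a different role, for KP solitons [13].

**Theorem 1.** *Let $\Lambda$ be admissible and put $p=m+2k$. Then*

$$
u_\Lambda=\prod_{j=1}^k\left(g_j^2-\frac{d^2}{d\tau^2}\right)\mathrm{sech}^m\tau=\sum_{j=0}^kA_j\,\mathrm{sech}^{m+2j}\tau \tag{7}
$$

*has positive integer amplitudes $A_j$. It solves Eq. (2) with*

$$
P(\omega)=\frac{\sum_{j=0}^{3k}B_j\,\Pi_{m+j}(\omega)}{\prod_{j=1}^k(\omega^2+g_j^2)}, \tag{8}
$$

*which is an even polynomial of degree $2p$, positive on the real axis.*

*Proof.* Apply the factors in Eq. (7) in increasing order, using

$$
(D^2+g^2)S^r=(g^2-r^2)S^r+r(r+1)S^{r+2}.
$$

Before step $j$, all powers present satisfy $r\le m+2j-2<g_j$. So all amplitudes are positive integers.

Here $Q=\prod_j(\omega^2+g_j^2)$. By Eq. (6), the series for $u_\Lambda$ contains $e^{-a\tau}$ only for $a\in\Lambda$. The series converges absolutely, so by condition 3 the same is true of $u_\Lambda^3$.

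Now apply Eq. (6) to $u_\Lambda^3=N(D)S^m$. The absence of $e^{-g_j\tau}$ means that $N(ig_j)=0$ for every gap. Since $N$ is even and the roots of $Q$ are simple, $Q$ divides $N$. Both are positive on the real axis. ∎

By Eq. (3), these pulses have $\mu>0$ and $\beta_{2p}<0$. No system of equations has to be solved to find them. Table 1 lists the first multi-term cases.

| Order $2p$ | $m$ | Gaps | Pulse, up to a factor | In the family of [7] |
|---|---|---|---|---|
| 8 | 2 | 4 | $2S^2+S^4$ | yes |
| 10 | 3 | 5 | $4S^3+3S^5$ | yes |
| 10 | 3 | 7 | $10S^3+3S^5$ | no |
| 12 | 4 | 6 | $S^4+S^6$ | yes |
| 12 | 4 | 8 | $12S^4+5S^6$ | no |
| 12 | 4 | 10 | $21S^4+5S^6$ | no |
| 12 | 2 | 4, 8 | $6S^2+3S^4+S^6$ | no |

*Table 1. The multi-term solitons of Theorem 1 up to twelfth order.*

### 4.3. Number of solutions

The family of [7] corresponds to the consecutive gaps $m+2,m+4,\dots,p$. These are admissible exactly when $p\le3m-2$. With $y=k+1$, this is the condition $p\ge3y-2$.

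**Corollary 1.** *Theorem 1 gives at least*

$$
n_p=\sum_{0\le k\le (p-1)/3}\binom{p-2k-1}{k}\ \ge\ 1.465^{\,p-3}
$$

*distinct solitons of order $2p$. It gives a soliton with $y$ terms whenever $p\ge2y$.*

*Proof.* A sum of three elements is at least $3m$. So any $k$ of the $m-1$ numbers $m+2,\dots,3m-2$ may be chosen as gaps. (The analogous device is familiar in counting numerical semigroups [14].) Setting $m=p-2k$ gives $n_p$.

We have $n_1=n_2=n_3=1$, and Pascal's rule gives $n_p=n_{p-1}+n_{p-3}$. Induction gives $n_p\ge\sigma^{p-3}$, where $\sigma=1.4655\ldots$ solves $\sigma^3=\sigma^2+1$.

Different sets give different pulses, even after rescaling. Indeed, $\Lambda$ is the set of decay rates in the tail, and its eventual spacing $2$ fixes the time scale.

For the last claim let $m=p-2y+2\ge2$. Let $\Lambda$ consist of the odd multiples of $m$, together with all numbers $m+2n\ge c$. This set is admissible for every $c$. Raising $c$ by $2$ adds at most one gap, and the number of gaps is unbounded. So some $c$ gives exactly $y-1$ gaps. ∎

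At order 30 we obtain at least 129 solitons, compared with 5 in [7]. At order 100 we obtain more than $6\times10^7$, compared with 17. Since any sum of $y$ terms has $p\ge2y-1$, the condition $p\ge2y$ excludes only pulses whose lowest power is 1.

### 4.4. Properties of the solutions

Define the spectrum $f$ by $u(\tau)=\int f(\omega)e^{i\omega\tau}d\omega$. The spectra of $S$ and $S^2$ are proportional to $1/\cosh(\pi\omega/2)$ and $\omega/\sinh(\pi\omega/2)$. Their product expansions, with Eqs. (4) and (7), give

$$
f(\omega)=f(0)\prod_{a\in\Lambda}\left(1+\frac{\omega^2}{a^2}\right)^{-1},\qquad f(0)>0. \tag{9}
$$

The poles therefore lie exactly at $\pm i\Lambda$. Closure under triple sums also controls the shape of $f$ on the real axis.

**Proposition 2.** *Write $f=e^{-V}$. Then $V''$ is positive, and nonincreasing on $[0,\infty)$.*

*Proof.* If $a\in\Lambda$ then $a+m+m\in\Lambda$. So $\Lambda$ is the disjoint union of $m$ progressions $b_l,\,b_l+2m,\,b_l+4m,\dots$, with $b_l\ge m$. We use

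$$
\frac{d^2}{d\omega^2}\log(a^2+\omega^2)=2\int_0^\infty te^{-at}\cos\omega t\,dt
$$

and sum over each progression. This gives

$$
V''(\omega)=\sum_{l=1}^m\int_0^\infty\frac{t}{\sinh mt}\,e^{-(b_l-m)t}\cos\omega t\,dt .
$$

The term with $b_l=m$ equals $(\pi/2m)^2\,\mathrm{sech}^2(\pi\omega/2m)$. Every other term is the convolution of this function with a Lorentzian.

A convolution of positive even functions that are nonincreasing on $[0,\infty)$ has the same properties [15]. To see this, write each factor as a superposition of indicator functions of centred intervals. ∎

## 5. Stability

After rescaling, Eq. (1) reads $i\psi_z=(P(D)-P(0))\psi-|\psi|^2\psi$. We call $u$ *orbitally stable* if for every $\varepsilon>0$ there is a $\delta>0$ with the following property. Whenever $\|\psi(0)-u\|_{H^p}<\delta$, the solution exists for all $z$ and

$$
\inf_{\theta,\tau_0}\|\psi(z)-e^{i\theta}u(\cdot-\tau_0)\|_{H^p}<\varepsilon .
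$$

Here $H^p$ is the complex Sobolev space, which is the energy space of Eq. (1).

**Theorem 2.** *Let $u$ solve Eq. (2) and have spectrum $f=e^{-V}$, with $V$ smooth and even. Suppose that $V''$ is positive, and nonincreasing on $[0,\infty)$. Then $u$ is orbitally stable. In particular, every soliton of Theorem 1 is orbitally stable.*

The last statement follows from Proposition 2. The rest of this section proves the first.

Under the hypothesis, $f$, $f'$ and $f''$ decay exponentially, which justifies the differentiations and integrations by parts below. Equation (2) becomes $Pf=f*f*f$, so $P>0$.

We repeatedly use Chebyshev's inequality. For a positive probability density on an interval, a nondecreasing nonconstant function and a strictly increasing function have positive covariance.

### 5.1. Convexity of the dispersion relation

**Lemma 1.** *$P''(\omega)>0$ for all real $\omega$.*

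*Proof.* Let $h$ be smooth, even, positive and nondecreasing on $[0,\infty)$, with $hf$ and $h'f$ decaying exponentially. We show that the even function $G=((hf)*f)/f$ satisfies $G''>0$. Taking $h=1$ then shows that $(f*f)/f$ is itself an allowed $h$, and this second choice gives $G=P$.

Fix $\omega\ge0$ and put

$$
y=\omega-x,\qquad K=\frac{f(x)f(y)}{f(\omega)},\qquad \Delta(x)=V'(\omega)-V'(x).
$$

Differentiate $G$ twice, placing one derivative on each factor of the convolution. This gives

$$
G''(\omega)=\int\Big[h'(x)\Delta(y)+h(x)\big(\Delta(x)\Delta(y)+V''(\omega)\big)\Big]K\,dx .
$$

Note that $dK/dx=(\Delta(x)-\Delta(y))K$ and $\Delta(\omega)=0$. We split the integral into three ranges.

For $0\le x\le\omega$, every term is nonnegative.

For $x>\omega$, substitute $\Delta(y)K=\Delta(x)K-dK/dx$ in the product $\Delta(x)\Delta(y)K$ and integrate by parts. The contribution is

$$
\int_\omega^\infty\Big[h'(x)\big(\Delta(x)+\Delta(y)\big)+h(x)\big(\Delta(x)^2+V''(\omega)-V''(x)\big)\Big]K\,dx .
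$$

Here $V''(x)\le V''(\omega)$. Also, $V'$ is concave on $[0,\infty)$ with $V'(0)=0$, so it is subadditive there. With $x=\omega+t$, this gives

$$
\Delta(x)+\Delta(y)=2V'(\omega)+V'(t)-V'(\omega+t)\ge0 .
$$

The contribution is therefore positive.

For $x<0$, substitute $\Delta(x)K=\Delta(y)K+dK/dx$ instead. After integration by parts the terms in $h'$ cancel, leaving

$$
\int_{-\infty}^0h(x)\big(\Delta(y)^2+V''(\omega)-V''(y)\big)K\,dx .
$$

This is positive because $y>\omega$. ∎

Physically, the group velocity dispersion is anomalous at every frequency.

### 5.2. The linearised operators

Let $\langle\cdot,\cdot\rangle$ be the $L^2$ product, and define

$$
L_+=P(D)-3u^2,\qquad L_-=P(D)-u^2 .
$$

We give $H^p$ the equivalent norm $\|v\|_P^2=\langle P(D)v,v\rangle$. Write the spectrum of $v$ as $f\eta$. Up to a constant factor, this identifies $H^p$ with $L^2(\nu)$, where $d\nu=Pf^2d\omega$. The functions $u$ and $u'$ correspond to $\eta=1$ and $\eta=i\omega$.

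Following Albert [9], we study $P(D)^{-1}u^2$. This operator is self-adjoint and nonnegative. It is compact because $u$ decays. In terms of $\eta$ it is

$$
T\eta=\frac{f*f*(f\eta)}{f*f*f}=T_{f*f}T_f\,\eta,\qquad\text{where}\quad T_F\eta=\frac{f*(F\eta)}{f*F}.
$$

We have $T_F1=1$. Symmetry of the convolutions gives $T_f\omega=\omega/2$ and $T_{f*f}\omega=2\omega/3$, so $T\omega=\omega/3$.

The next lemma is a monotonicity statement of the kind used in total positivity [16,17].

**Lemma 2.** *(a) $T$ reduces Lipschitz constants of real functions by a factor of at least 3. If $\eta$ is Lipschitz, nondecreasing and nonconstant, then $(T\eta)'>0$.*

*(b) $T$ preserves the class of bounded even functions that are nonincreasing on $[0,\infty)$.*

*Proof.* Let $F$ be $f$ or $f*f$.

(a) The value $T_F\eta(\omega)$ is the mean of $\eta(\xi)$ for the density proportional to $f(\omega-\xi)F(\xi)$. Its derivative is the covariance of $\eta(\xi)$ with $-V'(\omega-\xi)$, which increases strictly in $\xi$. So $(T_F\eta)'>0$ for nondecreasing nonconstant $\eta$.

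If $\eta$ has Lipschitz constant 1, then $\omega\pm\eta$ are nondecreasing, and hence so are $T_F\omega\pm T_F\eta$. Thus $T_f$ and $T_{f*f}$ multiply Lipschitz constants by at most $1/2$ and $2/3$. Composing the two operators proves (a).

(b) For even $\eta$ and $\omega>0$, the value $T_F\eta(\omega)$ is the mean of $\eta$ on $\xi>0$ for the density proportional to $JF$, where

$$
J(\omega,\xi)=f(\omega-\xi)+f(\omega+\xi).
$$

Its derivative is the covariance of $\eta$ with $\partial_\omega\log J$. Put $x=|\omega-\xi|$ and $y=\omega+\xi$, so that $x<y$. Direct differentiation gives

$$
J^2\,\partial_\xi\partial_\omega\log J=\big(f(x)+f(y)\big)\big(f(x)V''(x)-f(y)V''(y)\big)+f(x)f(y)\big(V'(y)^2-V'(x)^2\big).
$$

This is positive, since $fV''$ decreases and $V'$ increases on $[0,\infty)$. So the covariance is nonpositive when $\eta$ is nonincreasing. ∎

The following lemma is essentially Albert's theorem [9] in the present setting. We include a short proof.

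**Lemma 3.** *There is a $\kappa<1/3$ such that $0\le T\le\kappa$ on the orthogonal complement of $1$ and $\omega$ in $L^2(\nu)$.*

*Proof.* Since $T$ has a real kernel, it suffices to consider real functions. Let $\eta$ be Lipschitz with $\nu$-mean zero. Then $T^n\eta$ has mean zero, and Lemma 2(a) gives $\|T^n\eta\|\le C3^{-n}$. Such $\eta$ are dense in the complement of $1$, so no eigenvalue there exceeds $1/3$.

The projection of $\eta$ onto the eigenspace of $1/3$ is $\lim 3^nT^n\eta$, which is Lipschitz. This eigenspace has finite dimension, so by density all its elements are Lipschitz.

Suppose that an element $\phi$ of this eigenspace is not monotone, and put $\Phi(\omega)=\int_0^\omega|\phi'|$. Both $\Phi+\phi$ and $\Phi-\phi$ are nondecreasing and nonconstant. Lemma 2(a) then gives $(3T\Phi)'>|\phi'|=\Phi'$. So $3T\Phi-\Phi$ is strictly increasing. But it is orthogonal to $\omega$, because $T$ is self-adjoint and $3T\omega=\omega$. This contradicts Chebyshev's inequality.

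Every element of the eigenspace is therefore monotone, and no nonzero element is orthogonal to $\omega$. The eigenvalue $1/3$ is simple, and compactness gives $\kappa$. ∎

### 5.3. The Vakhitov–Kolokolov condition

We now verify the condition of [18] without computing any eigenfunction expansion.

**Lemma 4.** *There is a real even $w\in H^p$ with $L_+w=u$ and $\langle w,u\rangle<0$.*

*Proof.* Put $\rho=1/P$ and let $\bar\rho$ be its $\nu$-mean. The equation $L_+w=u$ becomes $(1-3T)\eta=\rho$. Since $\rho-\bar\rho$ is orthogonal to $1$ and $\omega$, Lemma 3 gives the convergent solution

$$
\eta=-\frac{\bar\rho}{2}+\sum_{n\ge0}(3T)^n(\rho-\bar\rho).
$$

By Lemma 1, $\rho$ decreases strictly with $|\omega|$. By Lemma 2(b), every term of the series is even and nonincreasing in $|\omega|$. Hence $\eta$ is even and decreases strictly with $|\omega|$.

Now let $\Gamma=\tau u'+u/2$. We have $L_+u=-2u^3=-2P(D)u$. Also $L_+(\tau u')=DP'(D)u$, because $L_+u'=0$. Therefore

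$$
L_+\Gamma=\chi(D)u,\qquad \chi=\omega P'-P .
$$

Since $\chi'=\omega P''$, Lemma 1 shows that the even function $\chi$ increases strictly with $|\omega|$. Parseval's identity and integration by parts give

$$
2\pi\int\chi\eta f^2=\langle L_+\Gamma,w\rangle=\langle\Gamma,u\rangle=0,
$$

$$
2\pi\int\chi f^2=\langle\Gamma,L_+u\rangle=-\frac12\int u^4<0 .
$$

Chebyshev's inequality on $\omega>0$, with weight $f^2$, yields

$$
0=\int\chi\eta f^2\int f^2<\int\chi f^2\int\eta f^2 .
$$

It follows that $\langle w,u\rangle=2\pi\int\eta f^2<0$. ∎

### 5.4. Proof of Theorem 2

The remaining step is the standard Lyapunov argument [8,10,19]. Since $H^p$ is an algebra, the equation is locally well posed there, and a solution continues as long as its norm stays bounded. It conserves

$$
M=\int|\psi|^2,\qquad E=\tfrac12\|\psi\|_P^2-\tfrac14\int|\psi|^4 .
$$

Put $d=-\langle w,u\rangle>0$ and define the conserved quantity

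$$
\mathcal L(\psi)=E(\psi)-E(u)+\frac{(M(\psi)-M(u))^2}{4d}.
$$

For $\psi$ near the orbit of $u$, choose the phase and translation that minimise the distance in $\|\cdot\|_P$. After applying them, $\psi=u+v$ with $v=v_1+iv_2$. The real function $v_1$ is $P$-orthogonal to $u'$, and $v_2$ is $P$-orthogonal to $u$. Expansion gives

$$
2\mathcal L=\langle L_+v_1,v_1\rangle+\frac2d\langle u,v_1\rangle^2+\langle L_-v_2,v_2\rangle+O(\|v\|_P^3).
$$

By Lemma 3, $\langle L_-v_2,v_2\rangle\ge\frac23\|v_2\|_P^2$.

The function $w$ is $P$-orthogonal to $u'$ by parity. It is not $P$-orthogonal to $u$, since $\langle P(D)u,w\rangle=-\frac12\langle L_+u,w\rangle=-\frac12\int u^2$. We may therefore write $v_1=v_0+tw$, with $v_0$ $P$-orthogonal to both $u$ and $u'$. Then

$$
\begin{aligned}
\langle L_+v_1,v_1\rangle&=\langle L_+v_0,v_0\rangle+2t\langle u,v_1\rangle+dt^2\\
&\ge(1-3\kappa)\|v_0\|_P^2+\frac d2t^2-\frac2d\langle u,v_1\rangle^2 .
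\end{aligned}
$$

Hence there are $c,r>0$ such that $\mathcal L\ge c\|v\|_P^2$ whenever the distance $\|v\|_P$ to the orbit is at most $r$.

Given $0<\varepsilon<r$, choose the initial perturbation so small that $\|v\|_P<\varepsilon$ and $\mathcal L<c\varepsilon^2$. The distance to the orbit is continuous in $z$ and $\mathcal L$ is conserved, so the distance never reaches $\varepsilon$. The solution is therefore global and $u$ is orbitally stable. ∎

## 6. Discussion and Conclusion

The missing poles observed in [7] are one instance of a general rule: a set of decay rates supports an exact soliton if the cubic term generates no rate outside it. This rule gives exponentially many solitons at each order, with explicit dispersion relations. It also splits the poles into arithmetic progressions, which gives the spectrum the shape needed for stability.

Theorem 2 does not use the hyperbolic secant form. It applies to any solution of Eq. (2) whose spectrum satisfies its hypothesis, and it replaces a separate evaluation of the Vakhitov–Kolokolov condition for each pulse.

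Theorem 1 does not exhaust the solutions. The pulses with $x<0$ in Proposition 1 lie outside it, and we make no claim about their stability. The exact growth rate of the number of real solutions also remains open.

## Appendix. An upper bound on the number of solutions

Write $p=e+2n$ with $e\in\{1,2\}$. Consider all pulses $\sum_{j=0}^nA_jS^{e+2j}$ with $A_n\neq0$, up to a constant factor. We use Eq. (5) with $m=e$, and allow the lower amplitudes to vanish.

**Proposition 3.** *At most $\binom{p+n}{n}<2.6^p$ of these pulses are isolated solutions of the condition that $Q$ divides $N$. If $(3p-1)(3p-2)$ has a prime factor $\ell\ge p$, all solutions are isolated. This holds for all $p\le16$ and for infinitely many $p$.*

*Proof.* Normalise $Q=s^n+q_1s^{n-1}+\dots+q_n$, where $s=\omega^2$. Give $s$ weight 1 and $q_j$ weight $j$. Then $A_{n-j}$ and $B_{3n-j}$ have weight at most $j$, and $N$ has weight at most $p+n$.

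The remainder of $N$ modulo $Q$ gives $n$ equations, of weights at most $p+n,\dots,p+1$. Substitute $q_j=t_j^{\,j}+\zeta_j$ with generic constants $\zeta_j$. Each isolated solution then has $n!$ preimages. Bézout's theorem bounds the number of isolated solutions by

$$
\frac{(p+n)\cdots(p+1)}{n!}=\binom{p+n}{n}\le\frac{3^{p+n}}{2^p}<2.6^p .
$$

If there are infinitely many complex solutions, the top-weight parts of the equations have a common zero $q\ne0$, which we may take to be algebraic. At this zero, $Q$ divides the top-weight part of $N$. Made monic, that part is

$$
N^0=\sum_{j=0}^{3n}\frac{(3p-1)!}{(3p-1-2j)!}\,b_j\,s^{p+n-j},\qquad \sum_j b_jX^j=\left(\sum_{j=0}^n\frac{(p-1-2j)!}{(p-1)!}\,q_jX^j\right)^3,
$$

with $q_0=1$.

Choose a valuation extending the $\ell$-adic one. Rescale $q_j\mapsto\lambda^jq_j$ so that all $q_j$ are integral and at least one with $j\ge1$ is a unit. Since $\ell\ge p$, all $b_j$ are integral.

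For $j\ge1$, the factorial ratio in $N^0$ is divisible by $\ell$. So $N^0$ reduces to $s^{p+n}$ in the residue field. Its monic divisor $Q$ must reduce to $s^n$, which contradicts the choice of scaling.

For $p=1,\dots,16$ one may take $\ell=2,5,7,11,13,17,19,23,13,29,31,17,37,41,43,47$. Every prime other than 3 has the form $3p-1$ or $3p-2$, which gives infinitely many $p$. ∎
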